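\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ve}{\varepsilon}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp inequalities on regular rectangles]{Sharp John--Nirenberg and Gehring exponents in $\rn$ on regular rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We norm the classical space $\BMO(\rn)$ by quadratic oscillations over rectangles whose side ratios are at most $K$. For every sufficiently large $K$, we show that the John--Nirenberg constant is exactly $1$, as on the line, and that periodic functions satisfy the sharp one-dimensional integral inequality. The same method gives the exact exponents in Gehring's lemma and in the reverse H\"older inequality for $A_p$ weights. The one-dimensional mechanism, a martingale whose steps stay in the Bellman domain, is shown to fail for every $K$. Consequently, the formula for the John--Nirenberg constant conjectured by Slavin and Vasyunin for cubes is false for regular rectangles on $\rn$.
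\end{abstract}
\maketitle

\section{Preliminaries and main results}

All rectangles and cubes below have sides parallel to the axes, and $n\ge2$. The longest and the shortest side of a rectangle $R$ are denoted by $\ell(R)$ and $s(R)$. We call $R$ \emph{$K$-regular} if $\ell(R)\le Ks(R)$. Write $\av\varphi R$ for the average of $\varphi$ over $R$, and let
$$
\|\varphi\|_K=\sup\big\{(\av{\varphi^2}R-\av\varphi R^2)^{1/2}:\ R\subset\rn\text{ is $K$-regular}\big\}.
$$
For every finite $K\ge1$ this is a norm on the usual space $\BMO(\rn)$. By the John--Nirenberg inequality~\cite{jn}, for small $\ve$ there is a constant $C$ such that
\begin{equation}\label{jn}
\av{e^\varphi}Q\le Ce^{\av\varphi Q}\quad\text{for all cubes $Q$ and all $\varphi$ with }\|\varphi\|_K\le\ve .
\end{equation}
The supremum $\ve_0(n,K)$ of such $\ve$ is the \emph{John--Nirenberg constant}. In dimension one it equals $1$, and the best $C$ is $e^{-\ve}/(1-\ve)$; see \cite{sv,sz}. In~\cite{trees}, Slavin and Vasyunin computed both constants for dyadic BMO in every dimension and raised the corresponding problem for continuous BMO. Our main result solves it for regular rectangles.

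\begin{theorem}\label{t1}
For every $n$ there is a number $K_n$ such that $\ve_0(n,K)=1$ for all $K\ge K_n$.
\end{theorem}

This follows from a more precise statement about $\mathbb Z^n$-periodic functions. Let $\TT=[0,1)^n$.

\begin{theorem}\label{t2}
Let $K\ge K_n$ and let $\varphi$ be periodic. If $\|\varphi\|_K\le1$, then
\begin{equation}\label{cubic}
\int_\TT(\varphi-u)_+^3\le3\int_\TT(\varphi-u)_+^2\qquad\text{for all }u\ge\av\varphi\TT-1.
\end{equation}
If $\|\varphi\|_K\le\ve<1$, then
\begin{equation}\label{per}
\av{e^\varphi}\TT\le\frac{e^{-\ve}}{1-\ve}\,e^{\av\varphi\TT}.
\end{equation}
The constant in \eqref{per} is sharp for every $\ve$.
\end{theorem}

The method also applies to weights. For $\theta<1$ and $\Gamma>1$, consider the condition
\begin{equation}\label{wt}
\av vR\le\Gamma\,\av{v^\theta}R^{1/\theta}\qquad\text{for all $K$-regular }R\subset\rn,
\end{equation}
with the geometric mean on the right when $\theta=0$. The choice $\theta=-1/(p-1)$ gives $A_p$, and $\theta=0$ gives $A_\infty$. The choice $\theta=1/p$, $v=w^p$ gives the hypothesis of Gehring's lemma for $w$. Let $q^*=q^*(\theta,\Gamma)>1$ be the root of
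\begin{equation}\label{qstar}
(1-\theta/q)^{1/\theta}=\Gamma(1-1/q),
\end{equation}
where the left side is $e^{-1/q}$ if $\theta=0$. This is the critical exponent in dimension one \cite{ds,v,dw}.

\begin{theorem}\label{t3}
Let $K\ge K(n,\theta,\Gamma)$ and $q>1$. The inequality $\av{v^q}Q\le C\av vQ^q$ holds for all cubes $Q$ and all weights satisfying \eqref{wt}, with some $C=C(n,\theta,\Gamma,q)$, if and only if $q<q^*$.
\end{theorem}

The approach proposed in \cite{trees} rests on a parameter $\alpha_0\le1$, which measures how far the martingales generated by BMO functions must stray from the Bellman domain. It was conjectured there, for BMO on a cube, that the John--Nirenberg constant equals
\begin{equation}\label{conj}
\frac{\sqrt{\alpha_0}}{1-\alpha_0}\log\frac1{\alpha_0}.
\end{equation}
In Section~\ref{mart} we define the analogous parameter $\alpha_0(n,K)$ for the norm $\|\cdot\|_K$.

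\begin{theorem}\label{t4}
For all $n\ge2$ and $K\ge1$ we have $\alpha_0(n,K)<1$. Hence, for $K\ge K_n$, the constant $\ve_0(n,K)$ is strictly larger than \eqref{conj} with $\alpha_0=\alpha_0(n,K)$.
\end{theorem}

We do not settle the case of cubes. Our proof needs $K$ to be large, and it concerns functions defined on all of $\rn$. The value of $\ve_0(n,1)$ and the conjecture of \cite{trees} in its original form remain open.

Let us compare these results with earlier work. Sharp one-dimensional estimates come either from the rising sun lemma, as in Klemes \cite{kl} and Korenovskii \cite{k90}, or from Bellman functions, as in \cite{v,sv}. They were previously carried to higher dimensions in two settings. The first uses \emph{all} rectangles, for which Korenovskii \cite{k05} and Korenovskyy, Lerner, and Stokolos \cite{kls} proved a rising sun lemma; see \cite{dw,br} for weights. This yields sharp constants, but for strong BMO and strong weights, which are strictly smaller classes. The second replaces averages by heat or Poisson extensions, where Slavin and Zatitskii \cite{slz} use a diffusion. Rectangles of bounded eccentricity were used by Wik \cite{wik} and by Burchard, Dafni, and Gibara \cite{bdg} to get dimension-free estimates, and Xie \cite{xie} recently proved a dimension-free inequality for cubes. These estimates do not give the exact exponent. As far as we know, Theorems \ref{t1} and \ref{t3} are the first exact exponents in dimension $n\ge2$ for the classical classes defined by non-dyadic averages over a regular basis.

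In both earlier settings, an exact inequality holds at each level $\lambda$ separately. For regular rectangles, the inequality at a single level can fail on a cube (see Section~\ref{mart}), so we integrate in $\lambda$. We run the algorithm of \cite{kls} and cut up every rectangle that becomes too thin. The total error is at most $o(1)\A$ as $K\to\infty$, where $\A$ is the sum of the cubes of the increments of a maximal function. We then show that the rising sun argument always has a surplus of at least $c\A$. The surplus is there because one can start the algorithm from many different partitions, and they cannot all be extremal.

Section~\ref{tools} carries out this argument in an abstract form. Theorems \ref{t2} and \ref{t1} are proved in Section~\ref{JN}, Theorem~\ref{t3} in Section~\ref{RH}, and Theorem~\ref{t4} in Section~\ref{mart}.

\section{Main technical tools}\label{tools}

Fix $p\in[2,3)$ and $r\in\{1,p\}$. For a bounded periodic function $\varphi\ge0$ put
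$$
m_R=\av{\varphi^r}R^{1/r},\qquad\omega_\lambda(d)=d^2+\lambda^{2-p}d^p .
$$
Only $r=1$, $p=2$ is needed for BMO. Fix $\lambda_0>m_\TT$. Let $y_\lambda(t)$, $\lambda\ge\lambda_0$, be a bounded measurable function of $(\lambda,t)$ that is periodic in $t$ and vanishes for large $\lambda$. Write $Y_\lambda(R)=\int_Ry_\lambda$.

\begin{proposition}\label{main}
Suppose that for some $A\ge1$ the following conditions hold.
\begin{enumerate}
\item[(Y1)] $y_\lambda(t)\le0$ whenever $\varphi(t)\le\lambda$.
\item[(Y2)] $Y_\lambda(R)\le A|R|\,\omega_\lambda(m_R-\lambda)$ whenever $R$ is $K$-regular and $m_R\ge\lambda$.
\item[(Y3)] $\int_\nu^{m_R}|Y_\lambda(R)|\,d\lambda\ge A^{-1}|R|(m_R-\nu)^3$ for every rectangle $R$ and every $\nu\in[\lambda_0,m_R)$.
\end{enumerate}
If $K\ge K(n,p,A)$, then $\int_{\lambda_0}^\infty Y_\lambda(\TT)\,d\lambda\le0$.
\end{proposition}

In this section, constants depend only on $n,p,A$, and $K\ge16$. Rectangles are half-open. Replacing $t$ by $Nt$ for a large integer $N$, we may assume that $m_R<\lambda_0$ whenever $s(R)\ge1/8$. We will use that $\omega_\lambda(\sigma d)\le\sigma^p\omega_\lambda(d)$ for $\sigma\ge1$, and that
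\begin{equation}\label{om}
\int_I\omega_\lambda(d)\,d\lambda\le C(\sigma+\sigma^{3-p})d^3\quad\text{if $I\subset(0,\infty)$ is an interval of length $\sigma d$}.
\end{equation}

Let $Q$ be a dyadic cube of generation $k\ge0$, so that $\ell(Q)=2^{-k}$, and let $33Q$ be its concentric dilate. Define
$$
M(Q)=\max\big(\lambda_0,\ \sup\{m_R:\ R\subset33Q',\ s(R)\ge\ell(Q')\}\big),
$$
where $Q'$ runs over the dyadic cubes that contain $Q$ and have side at most $1$. Let $\widehat Q$ be the parent of $Q$ and set $\delta(Q)=M(Q)-M(\widehat Q)$, with $\delta(Q)=0$ in generation $0$.

If $\delta(Q)>0$, we call $Q$ a \emph{record}. A record has $\ell(Q)\le1/16$. By subdivision and compactness, it has a rectangle $P(Q)\subset33Q$ with all sides in $[\ell(Q),2\ell(Q)]$ and $m_{P(Q)}=M(Q)$. We choose these rectangles periodically.

Let $M_k(t)$ and $\delta_k(t)$ be the values of $M$ and $\delta$ on the cube of generation $k$ containing $t$. Our basic quantity is
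$$
\A=\sum_{Q\subset\TT}|Q|\,\delta(Q)^3=\sum_k\int_\TT\delta_k^3 .
$$
It is finite because $\varphi$ is bounded. For $Q$ of generation $k$ and $j\ge0$, put
$$
f_{Q,j}=(M_{k+j}-M(Q))_+\,\chi_{33Q},\qquad a(Q)=\delta(Q)+\sum_{j\ge0}\frac1{(j+1)^3}\Big(\frac1{|Q|}\int f_{Q,j}^3\Big)^{1/3}.
$$

\begin{lemma}\label{L1}
We have $\sum_{Q\subset\TT}\int f_{Q,j}^3\le C(j+1)^3\A$ and $\sum_{Q\subset\TT}|Q|\,a(Q)^3\le C\A$.
\end{lemma}

\begin{proof}
For $i\le k$, let $B_{i,k}$ be the set of points within distance $16\cdot2^{-k}$ of the boundary of a cube of generation $i$. If $t\in33Q\setminus B_{i,k}$, then $t$ and $Q$ lie in the same cube of generation $i$. Hence
$$
f_{Q,j}\le\sum_{i=k+1}^{k+j}\delta_i+\sum_{i\le k}\delta_i\chi_{B_{i,k}}\quad\text{on }33Q .
$$
The cubes $33Q$ of one generation have bounded overlap, and $\int_\TT\delta_i^3\chi_{B_{i,k}}\le C2^{i-k}\int_\TT\delta_i^3$. Both claims now follow from Minkowski's inequality.
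\end{proof}

\begin{lemma}\label{L2}
There is a constant $C_1$ with the following property. If $Q$ is a record and $P'\subset P(Q)$ is a rectangle with $|P'|\ge|P(Q)|/2$, then $m_{P'}\ge M(Q)-C_1a(Q)$.
\end{lemma}

\begin{proof}
Write $P,M,a$ for $P(Q),M(Q),a(Q)$, and let $k$ be the generation of $Q$. We may assume that $a\le M$ and $m_{P'}\le M$.

Up to a null set, $P\setminus P'$ is the union of its maximal dyadic subcubes of generation at least $k$. Those of generation $k+j$ form a set $Z_j$ with $|Z_j|\le C2^{-j}|Q|$. On each such cube $D$ we have $m_D\le M(D)\le M+f_{Q,j}$. Since $r<3$, H\"older's inequality gives
$$
\int_{P\setminus P'}(\varphi^r-M^r)\le C\sum_j\int_{Z_j}\big(M^{r-1}f_{Q,j}+f_{Q,j}^r\big)\le C|Q|M^{r-1}a .
$$
The integral of $\varphi^r-M^r$ over $P$ is zero. Therefore
$$
M^{r-1}(M-m_{P'})\le M^r-m_{P'}^r\le CM^{r-1}a.\qedhere
$$
\end{proof}

Call a $3$-regular rectangle $R$ \emph{$\lambda$-low} if there is a dyadic cube $Q$ with
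$$
R\subset33Q,\qquad\ell(Q)\le s(R),\qquad M(Q)\le\lambda.
$$
In this case $m_R\le\lambda$. The next lemma is our substitute for the rising sun lemma. Put $\gamma=1-p/3>0$.

\begin{lemma}\label{L3}
If $K$ is large enough, there is a function $E\ge0$ with
$$
\int_{\lambda_0}^\infty E(\lambda)\,d\lambda\le CK^{-\gamma}(\log K)^3\A
$$
such that $\sum_RY_\lambda(R)\le E(\lambda)$ for every $\lambda>\lambda_0$ and every finite family of disjoint $\lambda$-low rectangles $R$ contained in a translate of $\TT$.
\end{lemma}

\begin{proof}
Fix $\lambda$ and the family, and write $\omega=\omega_\lambda$.

\smallskip\noindent\emph{Step 1: the algorithm.}
We build a forest of $K$-regular rectangles with $m_R\le\lambda$, called \emph{nodes}. Its roots are the given rectangles. Given a node $R$, bisect its longest side, choosing the lowest coordinate in case of a tie. If both halves have mean at most $\lambda$, they are the children of $R$.

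Otherwise we say that $R$ \emph{stops}. In this case we move the cut, enlarging the half whose mean exceeds $\lambda$, until it becomes a rectangle $R^+$ with $m_{R^+}=\lambda$. This rectangle is $K$-regular, $|R^+|\ge|R|/2$, and it is not divided further. The remainder $R^-=R\setminus R^+$ is either empty or has mean at most $\lambda$. If $R^-$ is $K$-regular, it is the only child of $R$.

If $R^-$ is nonempty and not $K$-regular, we call it a \emph{sliver}. Its shortest side $w$ is then the one just cut, and $w<\ell(R)/K$. Divide the sliver into congruent \emph{pieces} with all sides in $[w,2w)$. The pieces with mean at most $\lambda$ are the children of $R$. The other pieces are not divided further.

The rectangles $R^+$ are disjoint, and $Y_\lambda(R^+)\le0$ by (Y2). At almost every point that lies in infinitely many nodes we have $\varphi\le\lambda$ by Lebesgue's theorem, so $y_\lambda\le0$ there.

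For a rectangle $R$ define $k(R)$ by $8\cdot2^{-k(R)}\le\ell(R)<16\cdot2^{-k(R)}$. Then $R\subset33Q$ for every cube $Q$ of generation $k(R)$ that meets $R$. In particular, $m_P\le M_{k(P)}$ on each piece $P$. Applying (Y2) to the pieces with mean above $\lambda$, we get
\begin{equation}\label{e1}
\sum_{\rm roots}Y_\lambda(R)\le A\,\Xi,\qquad\text{where }\ \Xi=\sum_{\text{all pieces }P}\ \int_P\omega\big((M_{k(P)}-\lambda)_+\big).
\end{equation}
The sum $\Xi$ is finite, because $M$ is bounded and $\sum|R^-|\le\sum|R^+|\le1$.

For a node $R$, let $Q_R$ minimize $M$ among the cubes of generation $k(R)$ that meet $R$. Set
$$
x(R)=M(Q_R)-\lambda,\qquad X(t)=\sup_{\text{nodes }R\ni t}x(R)_+ ,
$$
with $X=0$ outside the roots. The number $x(R)$ does not decrease from a node to its children.

We claim that $x(R)>0$ if $R$ stops. By monotonicity it suffices to consider the first stopping node on a branch. That node is $3$-regular, so its half with mean above $\lambda$ has shortest side at least $2^{-k(R)}$. This half therefore competes in the definition of $M(Q_R)$, which proves the claim.

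\smallskip\noindent\emph{Step 2: slivers are small.}
Let $R^-$ be a sliver with pieces $P$, and let $j=k(P)-k(R)$. Then
\begin{equation}\label{e2}
2^j>K/4,\qquad|R^-|\le2^{2-j}|R^+| .
\end{equation}
On $R^-$ we have $M_{k(P)}-\lambda\le x+f$, where $x=x(R)>0$ and $f=f_{Q_R,j}$. Also,
$$
\omega(x+f)\le8\cdot2^{jp/3}\omega(x)+8\,\omega(f)\chi_{\{x<2^{-j/3}f\}} .
$$
On $R^+$ we have $X\ge x$. Slivers of nodes with the same value of $k(R)$ are disjoint. Summing over the slivers and using periodicity, we obtain
\begin{equation}\label{e3}
\Xi\le CK^{-\gamma}\int\omega(X)+8E_1(\lambda),
\end{equation}
where
$$
E_1(\lambda)=\sum_{Q\subset\TT}\ \sum_{2^j>K/4}\int\omega(f_{Q,j})\,\chi_{\{0<M(Q)-\lambda<2^{-j/3}f_{Q,j}\}} .
$$

\smallskip\noindent\emph{Step 3: a packing estimate.}
Call a record $Q$ \emph{solid} if $M(Q)-C_1a(Q)>\lambda$. Let $\kappa(t)$ be the supremum of $k(R)$ over the nodes containing $t$. Fix a node $R_0$. For $t\in R_0$, let $N(t)$ be the number of solid cubes that contain $t$ and have generation in $[k(R_0),\kappa(t)]$. We claim that
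\begin{equation}\label{e4}
\int_{R_0}N\le C|R_0|\log K .
\end{equation}

First consider the generations skipped in passing from a node to its child. A bisection skips none. Passing to a child $R^-$ skips at most $C\log K$, and passing to a piece skips at most $j$. By \eqref{e2}, skipped generations contribute at most $C\log K\sum|R^+|\le C|R_0|\log K$.

Now delete the edges of the forest that leave stopping nodes. Then $R_0$ and its descendants fall into trees generated by bisections alone. The tops of these trees have total measure at most $|R_0|+\sum|R^+|\le2|R_0|$.

Consider one such tree, with top $S$. Bisection preserves $2$-regularity, and it does not change the shortest side of a rectangle that is not $2$-regular. So the nodes that are not $2$-regular account for at most $C\log K$ generations. Call a $2$-regular node $R$ \emph{marked} if it meets a solid cube of generation $k(R)$. To prove \eqref{e4}, it remains to show that the measures of the marked nodes of the tree sum to at most $C|S|$.

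Bisecting $S$ a total of $d$ times, without stopping, produces congruent boxes. Extend them to a grid $\mathcal G_d$ in $\rn$. Let $R$ be a marked node of depth $d$, and let $Q$ be the corresponding solid cube. For a suitable $c=c(n)$, the boxes of $\mathcal G_{d+c}$ have sides at most $\ell(Q)/(4n)$. Those contained in $P(Q)$ then form a rectangle of measure at least $|P(Q)|/2$. By Lemma~\ref{L2}, one of them, say $H$, has $m_H>\lambda$.

The box $H$ is not a node, so it is disjoint from all nodes of the tree of depth at least $d+c$. Its concentric half $H_R$ has measure comparable to $|R|$ and lies within distance $C\ell(R)$ of $R$. It is also at distance at least $\ell(R)/C$ from all those deeper nodes. Consequently, $H_R$ and $H_{R'}$ are disjoint if the depths of $R$ and $R'$ differ by more than a constant. At each fixed depth these sets have bounded overlap. Finally, $\ell(R)\le2s(S)$, so all of them lie in a fixed dilate of $S$. Thus $\sum|R|\le C\sum|H_R|\le C|S|$, and \eqref{e4} follows.

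\smallskip\noindent\emph{Step 4: the size of $X$.}
Let $\Lambda=C_2\log K$, with $C_2$ to be chosen large, and let $J=\lceil\log_2K\rceil+3$. For $h>0$, the set $W_h=\{X>h\}$ is the disjoint union of the maximal nodes with $x>h$. Take $t\in W_{2h}$, and let $R_0$ be the one among these nodes that contains $t$. Let $U_h$ be the set of those $t\in W_{2h}$ for which $M_{k(R_0)}(t)>\lambda+3h/2$.

Suppose that $t\notin U_h$. Let $k_1$ be the first generation with $M_{k_1}(t)>\lambda+2h$, so that $k(R_0)<k_1\le\kappa(t)$. The records $Q\ni t$ with generations in $(k(R_0),k_1]$ satisfy
$$
M(Q)>\lambda+h,\qquad M(\widehat Q)\le\lambda+2h,\qquad\sum\delta(Q)>h/2 .
$$
If they all have $a(Q)\le h/\Lambda$, then they are all solid and there are more than $\Lambda/2$ of them. By \eqref{e4}, the set of such $t$ has measure at most $|W_h|/16$ once $C_2$ is large. Otherwise one of these records has $h<\Lambda a(Q)$ and $0<M(Q)-\lambda\le3\Lambda a(Q)$. Thus
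\begin{equation}\label{e5}
|W_{2h}|\le\frac{|W_h|}{16}+|U_h|+\sum_{Q\subset\TT}|Q|\,\chi_{\{h<\Lambda a(Q),\ 0<M(Q)-\lambda\le3\Lambda a(Q)\}} .
\end{equation}

Now suppose that $t\in U_h$. If $R_0$ is a piece, then $h<M_{k(R_0)}(t)-\lambda$. If it is not, there is a cube $Q$ with $R_0\subset33Q$ and $M(Q)\le\lambda+h$ whose generation is at least $k(R_0)-J$. Indeed, if $R_0$ is a root, we use that it is $\lambda$-low, and otherwise we take $Q=Q_R$ for the parent $R$ of $R_0$. Then $f_{Q,J}(t)>\lambda+3h/2-M(Q)$, and therefore
$$
h<2f_{Q,J}(t),\qquad|M(Q)-\lambda|\le2f_{Q,J}(t).
$$

Integrate \eqref{e5} against the measure $d\omega(2h)$, which is at most $8\,d\omega(h)$. The left side becomes $\int\omega(X)$, and the first term on the right is at most half of that. We conclude that
\begin{equation}\label{e6}
\int\omega(X)\le C\big(\Xi+E_2(\lambda)\big),
\end{equation}
where
$$
E_2(\lambda)=\sum_{Q\subset\TT}\Big(\int\omega(f_{Q,J})\chi_{\{|M(Q)-\lambda|\le2f_{Q,J}\}}+|Q|\,\omega(\Lambda a(Q))\chi_{\{0<M(Q)-\lambda\le3\Lambda a(Q)\}}\Big).
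$$

For large $K$, inequalities \eqref{e3} and \eqref{e6} give $\Xi\le C(E_1+K^{-\gamma}E_2)$. The functions $E_1$ and $E_2$ do not depend on the family of roots. By \eqref{om} and Lemma~\ref{L1},
$$
\int_{\lambda_0}^\infty E_1\le C\sum_{2^j>K/4}2^{-\gamma j}(j+1)^3\A,\qquad\int_{\lambda_0}^\infty E_2\le C(J^3+\Lambda^3)\A .
$$
In view of \eqref{e1}, we may take $E=C(E_1+K^{-\gamma}E_2)$.
\end{proof}

We now produce the surplus. Let $\mathcal F_\lambda$ be the family of dyadic cubes $Q\subset\TT$ with $M(\widehat Q)\le\lambda<M(Q)$.

\begin{lemma}\label{L4}
For every $\lambda>\lambda_0$,
$$
\sum_{Q\in\mathcal F_\lambda}|Y_\lambda(P(Q))|\le C\big(2E(\lambda)-Y_\lambda(\TT)\big).
$$
\end{lemma}

\begin{proof}
Take any finite partition of a translate of $\TT$ into $\lambda$-low rectangles. Applying Lemma~\ref{L3} to those with $Y_\lambda(R)>0$, we get
\begin{equation}\label{e7}
\sum_R|Y_\lambda(R)|=2\sum_RY_\lambda(R)_+-Y_\lambda(\TT)\le2E(\lambda)-Y_\lambda(\TT).
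\end{equation}
The trivial partition is one such partition, so the right side is nonnegative. It therefore suffices to estimate the sum over a nonempty finite subfamily of $\mathcal F_\lambda$.

Shift the dyadic lattice by a uniformly distributed $z\in\TT$. With probability at least $4^{-n}$, the rectangle $P(Q)$ lies in the concentric half of a shifted cube $T(Q)$ of side $8\ell(Q)$. Fix a shift for which the cubes $Q$ with this property carry at least $4^{-n}$ of the sum, and discard the others. After integer translations, we may assume that $T(Q)\subset z+\TT$. Only boundedly many cubes $Q$ share the same $T(Q)$, and among them we keep one with the largest $|Y_\lambda(P(Q))|$. This leaves cubes $Q_i$, with rectangles $P_i$ and distinct cubes $T_i$, that carry a fixed fraction of the sum.

The cubes $T_i$ are disjoint. Indeed, suppose that $T_1\subsetneq T_2$, and let $Q'$ be the strict ancestor of $Q_1$ with side $\ell(Q_2)$. Then $P_2\subset T_2\subset33Q'$. Hence $M(Q_2)=m_{P_2}\le M(Q')\le\lambda$, which is false.

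Partition the rest of $z+\TT$ into maximal shifted dyadic cubes $D$. The parent of such a cube strictly contains some $T_i$. Thus $D\subset33Q'$, where $Q'$ is the strict ancestor of $Q_i$ with side $\ell(D)$. So $D$ is $\lambda$-low.

For $\sigma\in\{0,1\}^n$, cut each $T_i$ by the $n$ coordinate hyperplanes through the vertex of $P_i$ indexed by $\sigma$. The resulting rectangles have sides in $[2\ell(Q_i),6\ell(Q_i)]$ and lie in $33\widehat Q_i$, so they are $\lambda$-low. Together with the cubes $D$, they form a partition to which \eqref{e7} applies.

Let $R_{i,\sigma}$ be the rectangle of this partition at the lowest corner of $T_i$. By inclusion and exclusion, $\chi_{P_i}=\sum_\sigma\pm\chi_{R_{i,\sigma}}$. Therefore
$$
\sum_i|Y_\lambda(P_i)|\le\sum_\sigma\sum_i|Y_\lambda(R_{i,\sigma})|\le2^n\big(2E(\lambda)-Y_\lambda(\TT)\big).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
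Integrate the inequality of Lemma~\ref{L4} over $\lambda>\lambda_0$. A record $Q$ belongs to $\mathcal F_\lambda$ exactly when $M(\widehat Q)\le\lambda<m_{P(Q)}$. By (Y3), its contribution is at least $A^{-1}|Q|\delta(Q)^3$. Hence, for some $c>0$ independent of $K$,
$$
\int_{\lambda_0}^\infty Y_\lambda(\TT)\,d\lambda\le\big(CK^{-\gamma}(\log K)^3-c\big)\A .
$$
The right side is nonpositive when $K$ is large.
\end{proof}

\section{The John--Nirenberg inequality}\label{JN}

We will use repeatedly that truncation from above or below does not increase the variance.

\begin{proof}[Proof of Theorem~\ref{t2}]
By truncation and passage to the limit, it suffices to prove \eqref{cubic} for bounded $\varphi$ and $u>\av\varphi\TT-1$. After adding a constant, we may assume that $\varphi\ge0$. Take $r=1$, $p=2$, $\lambda_0=u+1$, and
$$
y_\lambda=F(\varphi-\lambda),\qquad F(s)=(s^2-1)\chi_{\{s>-1\}} .
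$$

Condition (Y1) is clear. Since $F(s)\le s^2-1$ for all $s$, every $K$-regular $R$ satisfies $Y_\lambda(R)\le|R|(m_R-\lambda)^2$. This gives (Y2).

Since $F'(s)\ge2s$ almost everywhere, we have $\partial_\lambda Y_\lambda(R)\le-2|R|(m_R-\lambda)$. Put $d=m_R-\nu$. Then
$$
Y_\lambda(R)-Y_{\lambda+d/2}(R)\ge|R|d^2/4\qquad\text{for }\nu\le\lambda\le\nu+d/2.
$$
Integrating this gives (Y3) with $A=8$. Finally,
$$
\int_{\lambda_0}^\infty F(\varphi-\lambda)\,d\lambda=\tfrac13(\varphi-u)_+^3-(\varphi-u)_+^2 .
$$
So \eqref{cubic} follows from Proposition~\ref{main}, with $K_n=K(n,2,8)$.

Let $\|\varphi\|_K\le1$ and $G(u)=\int_\TT(\varphi-u)_+^3$. Inequality \eqref{cubic} says that $G'\le-G$. Therefore
\begin{equation}\label{decay}
G(u)\le e^{u_0-u}G(u_0)\qquad\text{for }u\ge u_0\ge\av\varphi\TT-1 .
\end{equation}
Suppose that $\av\varphi\TT=1$. Then $\av{\varphi^2}\TT\le2$, so $G(0)\le6$ and $G(u)\le6e^{-u}$ for $u\ge0$. By Taylor's formula, for all real $s$,
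$$
e^{\ve s}\le1+\ve s+\frac{\ve^2s^2}2+\frac{\ve^3s_+^3}6+\frac{\ve^4}6\int_0^\infty e^{\ve u}(s-u)_+^3\,du .
$$
Hence
$$
\av{e^{\ve\varphi}}\TT\le1+\ve+\ve^2+\ve^3+\frac{\ve^4}{1-\ve}=\frac1{1-\ve},
$$
which is \eqref{per} after rescaling.

For sharpness we use the following case of the transference theorem of Stolyarov and Zatitskiy \cite[Theorem 2.3]{sz}. Let $\mathcal W$ be a relatively open set of probability measures on a finite subset of $\mathbb R$, containing the point masses. Suppose that $\mu$ is obtained from point masses by finitely many convex combinations, each taken along a segment contained in $\mathcal W$. Then $\mu$ is the distribution of a periodic function on $\mathbb R$ whose distribution on every interval belongs to $\mathcal W$.

Let $f(t)=-\log t$ on $(0,1]$. Every mixture of the distribution of $f$ on $(0,\tau]$ with the point mass at $f(\tau)$ has variance of the form $2\beta-\beta^2\le1$. For $\rho<1$, round $f$ down to a multiple of $\log(1/\rho)$ and truncate it at a large level. The distribution of the resulting step function is built from point masses by adding one step at a time. Along each segment used, the standard deviation is at most $1+\log(1/\rho)$.

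The transference theorem thus provides a periodic function of $t_1$ with this distribution. For every $K$, its norm is at most $1+2\log(1/\rho)$. Normalize it, let the truncation level tend to infinity, and let $\rho\to1$. Since $\int_0^1e^{\ve(f-1)}=e^{-\ve}/(1-\ve)$, the constant in \eqref{per} cannot be lowered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
The examples just constructed show that $\ve_0(n,K)\le1$. For the converse it suffices to take $K=K_n$.

Let $\|\varphi\|_K\le\ve<\ve'<1$. We may assume that $Q=[0,1)^n$ and $\av\varphi Q=0$. The classical John--Nirenberg inequality, with the logarithmic growth of the averages of $\varphi$ over unit cubes, gives $\int_{\rn}e^{c(\varphi-|t|)}\le C$ for some $c=c(n)>0$. Put
$$
\psi(t)=\big(\min(\varphi(t),N)-b-|t|\big)_+ .
$$
This function has compact support, and $\int(\psi^2+\psi^3)\le Ce^{-cb}$ uniformly in $N$. Extend $\psi$ periodically, with a period $L\ge1$ so large that the copies of its support are far apart.

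On a $K$-regular rectangle of diameter at most $\ve'-\ve$, the standard deviation of $\psi$ is at most $\ve'$. On a larger $K$-regular rectangle, the average of $\psi^2$ is at most $C(n,\ve'-\ve)e^{-cb}$. So we can fix $b$, independently of $\varphi$, $N$, and $L$, such that $\|\psi\|_K\le\ve'$ and the mean of $\psi$ is at most $\ve'$.

Apply \eqref{decay} to $\psi/\ve'$ with $u_0=0$. That inequality is unchanged by dilation, so
$$
\int_Q(\psi/\ve'-u)_+^3\le Ce^{-u},\qquad u\ge0,
$$
with $C$ independent of $N$ and $L$. As $\ve'<1$, it follows that $\int_Qe^\psi\le C$. On $Q$ we have $\min(\varphi,N)\le\psi+b+\sqrt n$. Letting $N\to\infty$ gives \eqref{jn}.
\end{proof}

\section{Gehring's lemma and reverse H\"older inequalities}\label{RH}

Let $H(x)=(1-x^\theta)/\theta$, with $H(x)=-\log x$ if $\theta=0$. This function is convex and decreasing. Put
$$
F_0(x)=H(x)-H(1/\Gamma)+\Gamma^{-\theta}(x-1).
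$$
The function $F_0$ is convex, positive near $0$, and negative at $1$. It therefore has exactly one root $x_0\in(0,1)$, and \eqref{qstar} says that $x_0=1-1/q^*$. The exponent $q^*$ is continuous and decreasing in $\Gamma$. Let $F=F_0\chi_{(x_0,\infty)}$. Then $F\le F_0$ and $F(x)\le Cx$. A direct computation gives
\begin{equation}\label{ode}
xF'(x)-\theta F(x)=c_0(x-1)\chi_{\{x>x_0\}},\qquad c_0=(1-\theta)\Gamma^{-\theta}.
\end{equation}

\begin{lemma}\label{L5}
Let $1<q_0\le3/2$ and $K\ge K(n,\theta,\Gamma,q_0)$. If $v$ is a bounded periodic weight satisfying \eqref{wt}, then for all $q\ge q_0$ and $\mu_0>\av v\TT$,
$$
\int_{\mu_0}^\infty\mu^{q-1}\int_\TT F(v/\mu)\,dt\,d\mu\le0 .
$$
The threshold for $K$ can be chosen locally uniformly in $\Gamma$.
\end{lemma}

\begin{proof}
The case $q>q_0$ follows from the case $q=q_0$ by integrating in the lower limit. For $q=q_0$, apply Proposition~\ref{main} with
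$$
r=p=3/q_0,\qquad\varphi=v^{1/p},\qquad y_\lambda=\lambda^2F(v/\lambda^p),
$$
and substitute $\mu=\lambda^p$. We have to check the hypotheses. Condition (Y1) holds because $F\le0$ on $(0,1]$.

Let $z=(m_R/\lambda)^p\ge1$. For $K$-regular $R$, condition \eqref{wt} gives $\av{H(v/\lambda^p)}R\le H(z/\Gamma)$. Hence
$$
\av{F(v/\lambda^p)}R\le\Gamma^{-\theta}\big(H(z)+z-1\big)\le C\min\big((z-1)^2,z\big).
$$
This implies (Y2).

Finally, \eqref{ode} shows that for $\lambda<m_R$,
$$
\partial_\lambda\big(\lambda^{p\theta-2}Y_\lambda(R)\big)\le-pc_0|R|\lambda^{p\theta-1}(z-1)\le-c_0|R|\lambda^{p\theta-2}(m_R-\lambda).
$$
On the upper half of $[\nu,m_R]$, all values of $\lambda$ are comparable. The argument used for (Y3) in Section~\ref{JN} applies on that half and gives (Y3). All constants are locally uniform in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Fix $q_0\le3/2$ with $1<q_0<q^*(\theta,2\Gamma)$. Choose $K$ so that Lemma~\ref{L5} holds for all constants in $[\Gamma,2\Gamma]$. By H\"older's inequality, it suffices to prove the estimate for $q_0\le q<q^*(\theta,\Gamma)$. Choose $\Gamma'\in(\Gamma,2\Gamma)$ with $q<q^*(\theta,\Gamma')$, and let $F$, $x_0$, $c_0$ correspond to $\Gamma'$.

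Normalize so that $Q=[0,1)^n$ and $\av vQ=1$. The weight $v$ belongs to $A_\infty$ and is therefore doubling. Hence $\int_{\rn}ve^{-|t|}\le C$. Put
$$
\tilde v=\max\big(1,\min(v,N)e^{-b-|t|}\big),
$$
and extend it periodically with a large period, as in the proof of Theorem~\ref{t1}.

Truncation does not increase the ratio of two power means \cite{rvv}. So $\tilde v$ satisfies \eqref{wt} with the constant $\Gamma'$ on rectangles of diameter at most $\log(\Gamma'/\Gamma)$. On larger $K$-regular rectangles, $\tilde v\ge1$ and $\av{\tilde v}R\le1+Ce^{-b}$. Thus we can fix $b$, independently of $v$ and $N$, such that $\tilde v$ satisfies \eqref{wt} with the constant $\Gamma'$ everywhere and has mean at most $2$.

Integration by parts and \eqref{ode} give
$$
I:=\int_0^\infty\mu^{q-1}F(1/\mu)\,d\mu=\frac{c_0x_0^{-q}}{q-\theta}\Big(\frac{x_0}{q-1}-\frac1q\Big).
$$
This number is positive, because $q<1/(1-x_0)$.

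Apply Lemma~\ref{L5} to $\tilde v$ with $\mu_0=3/x_0$. The set where $\tilde v=1$ contributes nothing. Let $V$ be the set where $\tilde v>1$ in one period. Then
$$
I\int_V\tilde v^q\le\int_0^{\mu_0}\mu^{q-1}\int_VF(\tilde v/\mu)\,dt\,d\mu\le C\int_V\tilde v\le C .
$$
Letting $N\to\infty$, we get $\av{v^q}Q\le C$.

For sharpness, take $1<\Gamma'<\Gamma$, $q'=q^*(\theta,\Gamma')$, and $f(t)=t^{-1/q'}$. Let $F_0$ correspond to $\Gamma'$. Put $\mu=\av f{(0,\tau]}$, so that $f(\tau)=x_0\mu$. The function $x\mapsto F_0(x/\mu)$ has mean zero both for the distribution of $f$ on $(0,\tau]$ and for the point mass at $f(\tau)$. It thus has mean zero for every mixture of the two. By the convexity of $H$, the ratio of the two means in \eqref{wt} is at most $\Gamma'$ for every such mixture.

Round and truncate $\log f$, and apply the transference theorem as in Section~\ref{JN}. We obtain periodic weights that satisfy \eqref{wt} for all rectangles and whose distributions approximate that of $f$. As $\Gamma'\uparrow\Gamma$, the integral $\int_0^1f^{q^*}=(1-q^*/q')^{-1}$ tends to infinity while $\int_0^1f$ stays bounded. So no uniform estimate holds for $q\ge q^*$.
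\end{proof}

\section{$\alpha$-martingales and regular rectangles}\label{mart}

Let $\Omega_\ve=\{x:\ x_1^2\le x_2\le x_1^2+\ve^2\}$. Split a cube $Q$ into two measurable sets, split each of these into two, and so on. To each set $J$ so obtained attach the point $x_J=(\av\varphi J,\av{\varphi^2}J)$. Following \cite{trees}, we call the resulting martingale an \emph{$(\alpha,\ve)$-martingale} if two conditions hold. First, all the points $x_J$ lie in $\Omega_\ve$. Second, at most the fraction $1-\alpha$ of each segment joining the points of two siblings lies outside $\Omega_\ve$. We say that $\varphi$ \emph{generates} the martingale if it converges to $(\varphi,\varphi^2)$ almost everywhere; this convergence is needed for the limiting argument in \cite{trees}.

Let $\alpha_0(n,K)$ be the supremum of those $\alpha\le1$ for which every $\varphi\in\BMO(\rn)$ generates an $(\alpha,\|\varphi\|_K)$-martingale on every cube. It is shown in \cite{trees} that $\alpha=2^{-n}$ is always admissible, and that in dimension one every $\alpha<1$ is.

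\begin{lemma}\label{L6}
For $n\ge2$ and $K\ge1$, there are a bounded periodic function $\varphi$ and a cube $Q$ such that $\|\varphi\|_K\le1$, each value of $\varphi$ is either $-1$ or positive, and
$$
\av\varphi Q<0,\qquad\av{\varphi^2}Q>1 .
$$
\end{lemma}

\begin{proof}
It suffices to take $n=2$, since further variables can be added without changing the norm. All functions in this proof have period $3$ in each variable. Let $Q=[0,1]^2$ and $Z=[a,1]^2$, where $|Z|=\frac12+\tau$ and $\tau>0$ is small, so that $a>1/4$. Let $g=-1$ on the copies of $Z$ and $g=1$ elsewhere. With $\rho=1/(8K)$, place the following masses in $Q$:
$$
\tfrac52\ \text{ at }(0,0),\qquad1\ \text{ at }(1,0)\text{ and }(0,1),\qquad-2\ \text{ at }(1-\rho,\rho)\text{ and }(\rho,1-\rho).
$$
The total mass is $\frac12$.

Consider a closed $K$-regular rectangle $R\subset Q$ with $\av gR=0$ that contains a positive mass. We claim that the positive masses in $R$ are strictly outweighed by the negative masses in its interior.

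Suppose first that $R$ contains $(0,0)$. If $\tau$ is small enough in terms of $K$, the condition $\av gR=0$ forces both sides of $R$ to exceed $1-\rho$. Also $R\ne Q$, so $R$ contains at most one of the unit masses. The balance is at most $\frac52+1-4<0$. Suppose next that $R$ does not contain $(0,0)$. Then it contains exactly one unit mass, say the one at $(1,0)$. Since $R$ meets $Z$, its height exceeds $1/4$ and its width exceeds $1/(4K)$. So $(1-\rho,\rho)$ is interior to $R$, and the balance is at most $-1$. This proves the claim.

Define $f_N$ on $Q$ by spreading each mass uniformly over a subsquare of side $1/N$ containing its point. Let $f_N=-N$ outside the copies of $Q$. For large $N$, we claim that
\begin{equation}\label{bal}
\int_Rf_N\le0\quad\text{for all $K$-regular $R$ with }|\av gR|\le1/N .
\end{equation}

Suppose that rectangles $R_N$ violate \eqref{bal} for arbitrarily large $N$. A $K$-regular rectangle that meets $m\ge2$ copies of $Q$ has area at least $c(K)m$ outside them. So for large $N$ we may assume that $R_N$ meets only $Q$, and then $|R_N\setminus Q|\le5/N$. Moreover, $R_N$ meets both $Z$ and one of the positive subsquares, so its sides are bounded below. A subsequence converges to a rectangle of the kind considered above. Then $\int_{R_N}f_N<0$ for large $N$ in this subsequence, which is a contradiction.

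Fix $N\ge2$ for which \eqref{bal} holds and the five subsquares miss $Z$. Put $f=f_N-\frac12\chi_{\{g=1\}}$ and $\varphi=g+\eta f$, with $\eta>0$ small. Since $f=0$ where $g=-1$, we have $\varphi^2=1+2\eta f+\eta^2f^2$.

Let $R$ be $K$-regular. If $|\av gR|\le1/N$, then $\av fR\le-1/8$, so $\av{\varphi^2}R\le1$ for small $\eta$. Otherwise the variance of $\varphi$ on $R$ is at most $1-N^{-2}+O(\eta)$. Thus $\|\varphi\|_K\le1$ for small $\eta$. Finally, $\av\varphi Q=-2\tau+O(\eta)<0$, and $\av{\varphi^2}Q>1$ because $\int_Qf>0$.
\end{proof}

In the notation of Section~\ref{JN}, this function has $m_Q<0$ and $Y_0(Q)>0$. A rising sun lemma for $K$-regular rectangles would give $Y_0(Q)\le0$.

\begin{proof}[Proof of Theorem~\ref{t4}]
Suppose that the function of Lemma~\ref{L6} generates an $(\alpha,\ve)$-martingale on $Q$, with $\ve\le1$. Put $D=1/(\alpha(2-\alpha))\ge1$.

Consider a segment of the martingale that leaves $\Omega_\ve$, and let $d^2$ be the maximum of $x_2-x_1^2$ on it. Its horizontal length is at most $2d$, and the part outside $\Omega_\ve$ has horizontal length $2\sqrt{d^2-\ve^2}$. So $d^2-\ve^2\le(1-\alpha)^2d^2$, which gives $d^2\le D$. Hence $x_2-x_1^2\le D$ on all segments of the martingale.

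Let $G_k$ be the sum of $|J|(\av{\varphi^2}J-D)_+$ over the sets $J$ of generation $k$ with $\av\varphi J<0$. We check that $G_k\le G_{k+1}$. If both children of such a set $J$ have negative mean, this follows from convexity. Otherwise only one child $J'$ has negative mean, and the segment joining the children contains a point $z$ with $z_1=0$ and $z_2\le D$. Then $x_J=\sigma x_{J'}+(1-\sigma)z$ with $\sigma\le|J'|/|J|$, and convexity applies again.

The function $\varphi$ does not vanish, and its only negative value is $-1$. So $G_k\to0$ by bounded convergence, and therefore $G_0=0$. This means that $\av{\varphi^2}Q\le D$, that is,
$$
\alpha(2-\alpha)\le1/\av{\varphi^2}Q<1 .
$$
Thus $\alpha_0(n,K)<1$. The expression \eqref{conj} is less than $1$ when $0<\alpha_0<1$, so the second assertion follows from Theorem~\ref{t1}.
\end{proof}

\end{document}
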